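\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Stable and generic non-existence of optimal maps]
{Stable and generic non-existence of optimal transport maps for multi-marginal repulsive costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the repulsive harmonic cost with $N\ge3$ equal marginals on $\R^d$, $d\ge1$, we prove that the marginals admitting a minimizer concentrated on $k$ graphs are nowhere dense in total variation, for every $k$. A generic Schwartz density is strictly positive and has no minimizer concentrated on finitely many graphs. For the Coulomb and Riesz costs, with any $N\ge3$ and $d\ge2$, we show that $k$ graphs are insufficient on a set of marginals that is open in total variation and weakly dense. For $N=3$ this failure is generic in $L^1$.
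\end{abstract}

\maketitle

\section{Introduction}

Given a Borel probability measure $\mu$ on $\R^d$, write $\Gamma_N(\mu)$ for the probability measures on $\R^{dN}$ whose $N$ marginals all equal $\mu$. For a symmetric cost $c$, the multi-marginal Monge--Kantorovich problem is
\begin{equation}\label{MK}
\inf_{\gamma\in\Gamma_N(\mu)}\int_{\R^{dN}}c(x_1,\dots,x_N)\d\gamma .
\end{equation}
A \emph{minimizer} is a plan whose cost is finite and minimal. A \emph{graph} is a set $\{(x,T(x)):x\in\R^d\}$ with $T\colon\R^d\to\R^{d(N-1)}$ Borel. The \emph{Monge ansatz} asserts that some minimizer is concentrated on one graph.

The ansatz is valid for the attractive harmonic cost \cite{GS}, and it underlies the model of strictly correlated electrons in density functional theory \cite{SGS}; see the surveys \cite{DGN,PassSurvey}. We study it for the repulsive harmonic cost and the Riesz costs,
\[
c_w(x)=-\sum_{i<l}|x_i-x_l|^2,\qquad c_s(x)=\sum_{i<l}|x_i-x_l|^{-s}\quad(s>0),
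\]
the case $s=1$ being the Coulomb cost. For absolutely continuous $\mu$, the ansatz holds for the harmonic and Coulomb costs when $N=2$ \cite{Bre,CFK}, and for the Coulomb cost when $d=1$ \cite{CDD}. Conditions under which minimizers lie on several graphs are given in \cite{MP}.

In the other direction, Friesecke \cite{Fri} gave a three-marginal counterexample for a Frenkel--Kontorova cost. Gerolin, Kausamo and Rajala \cite{GKR} found an absolutely continuous $\mu$ for which the ansatz fails with $c=c_w$ and $N=3$. A recent preprint of OpenAI \cite{OAI} adapts their mechanism to $c_s$, with $N=3$, $d\ge2$ and a smooth density. In \cite{GKR} and \cite{OAI} the marginal consists of five separated pieces whose densities are matched exactly, and the minimizers lie on four graphs. One could therefore still hope that the ansatz holds for positive densities, or for generic ones, or after allowing a bounded number of graphs. We show that each of these hopes fails, for every $N\ge3$.

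Let $\PP$ be the set of probability measures on $\R^d$, required to have finite second moments when $c=c_w$. We denote the total variation norm by $\|\cdot\|$ and identify absolutely continuous measures with their densities. For $k\ge1$, let $\U_k$ be the \emph{interior in total variation} of the set
\[
\{\mu\in\PP:\ \text{\eqref{MK} has minimizers, and none is concentrated on a union of $k$ graphs}\}.
\]

\begin{theorem}\label{thm:harm}
Let $c=c_w$, $N\ge3$ and $d\ge1$.
\begin{enumerate}[(i)]
\item For every $k$, the open set $\U_k$ is dense in $\PP$ in total variation.
\item A Baire-generic probability density in the Schwartz space is strictly positive and belongs to $\bigcap_k\U_k$. In particular, none of its minimizers is concentrated on finitely many graphs. A generic probability density in $L^1((1+|x|^2)\d x)$ also belongs to $\bigcap_k\U_k$.
\item Each $\U_k$ contains a $C_c^\infty$ density with a unique symmetric minimizer.
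\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:riesz}
Let $c=c_s$, $s>0$, $N\ge3$ and $d\ge2$.
\begin{enumerate}[(i)]
\item For every $k$, the $C_c^\infty$ densities in the open set $\U_k$ are weakly dense in $\PP$.
\item There is a $C_c^\infty$ density in $\bigcap_k\U_k$.
\item If $N=3$, a Baire-generic probability density in $L^1(\R^d)$ belongs to $\bigcap_k\U_k$.
\end{enumerate}
\end{theorem}

The theorem of \cite{GKR} is contained in the case $N=3$, $k=1$ of Theorem \ref{thm:harm}(iii). Since $\U_k$ is open, it meets every $L^1$-dense class of densities. For instance, some finite mixture of Gaussians violates the Monge ansatz for the Coulomb cost in $\R^3$, for each $N\ge3$. By the positive results above, the ranges of $N$ and $d$ are optimal for the harmonic and Coulomb costs.

We do not know whether Theorem \ref{thm:riesz}(iii) holds for $N\ge4$, or whether countably many graphs always suffice for absolutely continuous marginals. The perturbations used for Theorem \ref{thm:harm}(i) have small mass but lie far from the origin, so we claim no genericity within a fixed bounded domain for $c_w$.

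\medskip\noindent
\textbf{On the proofs:} We start from $m$ optimal families of configurations that share their first particle. The idea of a shared component comes from \cite{GKR}, and the local construction of the families (Lemma \ref{lem:sheets}) extends the one in \cite{OAI}. The main new step is Theorem \ref{thm:stable}. After a perturbation of the marginal, the weights of the families could in principle oscillate, so that each point uses only one family. We exclude this by proving that the Hessians of the Kantorovich potentials converge strongly. The area formula then bounds the mass that one graph can carry. (Second derivatives of potentials are also used in \cite{BF}, to bound the dimension of optimal plans.) It remains to attach such families, with small mass, to a given marginal.

\medskip\noindent
\textbf{Organization:} Section \ref{sec:prelim} collects the facts we need about the two costs. Section \ref{sec:stable} contains the construction and its stability. Theorems \ref{thm:harm} and \ref{thm:riesz} are proved in Section \ref{sec:generic}.

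\section{Multi-marginal transport for the repulsive harmonic and Riesz costs}\label{sec:prelim}

\subsection{Standard tools}
We write $\lambda^{(i)}$ for the $i$-th marginal of a measure $\lambda$ on $\R^{dN}$, and $\Sym\lambda$ for its average over all permutations of the coordinates. For a function $v$ on a subset of $\R^d$, put $v^\oplus(x)=\sum_iv(x_i)$. We use the following facts; see \cite{Kel,PassSurvey,Vil} for the first three and \cite{EG} for the last.

\begin{enumerate}[(F1)]
\item Let $c$ be continuous with values in $[0,\infty]$. A measure dominated by a minimizer is optimal for its own marginals. The support of a minimizer is $c$-cyclically monotone: for finitely many of its points, permuting their $i$-th coordinates, separately for each $i$, does not decrease their total cost.
\item Let $c$ be continuous and finite on a product of compact sets, and let $\lambda$ be optimal for its marginals. There are continuous $\varphi^1,\dots,\varphi^N$ with $\sum_i\varphi^i(x_i)\le c(x)$ and equality on $\spt\lambda$. They can be chosen so that each $\varphi^i(x_i)$ is the minimum of $c(x)-\sum_{l\ne i}\varphi^l(x_l)$ over the other variables.
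\item If $c$ is bounded and uniformly continuous on a product of closed sets, weak limits of optimal plans on this product are optimal.
\item A convex function has a second-order Taylor expansion almost everywhere. Its Hessian in this sense is the density of the absolutely continuous part of its distributional Hessian, which is a positive semidefinite matrix of measures.
\end{enumerate}

\subsection{The two costs}
Since $c_w(x)=|\sum_ix_i|^2-N\sum_i|x_i|^2$, in the harmonic case we may and do replace $c_w$ by
\[
c(x)=|x_1+\dots+x_N|^2 .
\]
For $i\ne l$, let $C_{il}=D^2_{x_ix_l}c$. In the harmonic case $C_{il}=2I$. In the Riesz case
\begin{equation}\label{eq:mixed}
C_{il}=s|x_i-x_l|^{-s-2}\bigl(I-(s+2)\,e\otimes e\bigr),\qquad e=\frac{x_i-x_l}{|x_i-x_l|},
\end{equation}
which has negative determinant. In both cases $C_{il}=C_{li}$ is symmetric and invertible.

Call a probability measure \emph{admissible} if it has compact support and, in the Riesz case, all its atoms have mass less than $N^{-3}$. Part (a) of the next lemma is a version of an estimate of Buttazzo, Champion and De Pascale \cite{BCD}.

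\begin{lemma}\label{lem:weak}
Let $\mu$ be admissible.
\begin{enumerate}[(a)]
\item In the Riesz case there is $L<\infty$ such that, for all marginals in a weak neighborhood of $\mu$, the minimizers for $c$ and for $\min(c,L)$ coincide, and $c<L$ on their supports. In particular, minimizers exist.
\item For either cost, if $\mu_n\in\PP$ converge weakly to $\mu$ and $\gamma_n$ is a minimizer for $\mu_n$, then every weak limit point of $(\gamma_n)$ is a minimizer for $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is $r>0$ such that every $\mu'$ weakly close to $\mu$ gives mass less than $N^{-3}$ to every ball of radius $r$. Put $L=N^3r^{-s}$. Let $\gamma\in\Gamma_N(\mu')$ be a minimizer for $c$ or for $\min(c,L)$, and let $p^1\in\spt\gamma$. Choose $p^2,\dots,p^N\in\spt\gamma$ successively, so that all coordinates of each are at distance at least $r$ from all coordinates of the earlier ones. This is possible because the excluded set has measure at most $N^2(N-1)N^{-3}<1$. The $N$ configurations $(p^l_1,p^{l+1}_2,\dots,p_N^{l+N-1})$, with superscripts modulo $N$, have total cost at most $N\binom N2r^{-s}<L$. By (F1), $c(p^1)<L$. Hence the two minimal values agree, and so do the minimizers.

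(b) In the Riesz case, apply (a) and (F3). In the harmonic case, take an open ball $D\supset\spt\mu$. Then $\gamma_n(D^N)\to1$, and we apply (F1) and (F3) to the normalized restrictions of $\gamma_n$ to $D^N$.
\end{proof}

\begin{definition}
A \emph{background} $(K,v,\nu)$ consists of a compact set $K$, a function $v\in C(K)$ with $v^\oplus\le c$ on $K^N$, and an admissible measure $\nu$ on $K$, such that some $\beta\in\Gamma_N(\nu)$ is concentrated on the \emph{contact set} $\{x\in K^N:v^\oplus(x)=c(x)\}$. We also allow the empty background, with $K=\emptyset$ and $\nu=0$.
\end{definition}

We may take $\beta$ symmetric. Every admissible $\nu$ is part of a background with $K=\spt\nu$: apply (F2) to a symmetric minimizer, using $\min(c,L)$ in the Riesz case, and let $v$ be the average of the $\varphi^i$.

\section{Does non-existence survive a perturbation of the marginal?}\label{sec:stable}

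In this section $c$ is either of the two costs, and a background $(K,v,\nu)$ is fixed.

\subsection{Construction of the reference marginal}

\begin{definition}
An \emph{$m$-sunflower} over $(K,v)$ is a family of configurations $a^j=(a^j_1,\dots,a^j_N)$, $1\le j\le m$, called \emph{petals}, together with an extension of $v$ to the set $A$ of their coordinates. We require that the petals have a common first coordinate $a$, that $A$ consists of $1+m(N-1)$ distinct points outside $K$, and that
\begin{enumerate}[(S1)]
\item $\nabla_{x_1}c(a^j)$ does not depend on $j$;
\item $c=v^\oplus$ at the petals, and $c>v^\oplus$ at each point of $(K\cup A)^N\setminus K^N$ that is not a permutation of a petal.
\end{enumerate}
\end{definition}

Given closed balls $V^j_i$ centered at $a^j_i$, with $V_1^j$ independent of $j$, we write
\[
V_i=\bigcup_jV_i^j,\qquad V=\bigcup_iV_i,\qquad W^j=V_1^j\times\dots\times V_N^j .
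\]

\begin{lemma}\label{lem:sheets}
Given an $m$-sunflower, there are arbitrarily small pairwise disjoint balls as above, disjoint from $K$, a function $u$ on $K\cup V$, and smooth maps $S^j=(S^j_1,\dots,S^j_N)$ defined near $V_1$, with the following properties. The function $u$ equals $v$ on $K\cup A$ and is smooth near $V$. We have $S_1^j=\mathrm{id}$ and $S^j(a)=a^j$, and each $S^j_i$ is a diffeomorphism onto its image. The function $G=c-u^\oplus$ satisfies:
\begin{enumerate}[(i)]
\item $G\ge0$ on $(K\cup V)^N$, and its zeros outside $K^N$ are exactly the permutations of those points $S^j(x)$ that lie in $W^j$;
\item at such a point $S^j(x)$, the matrix $D^2G$ is positive semidefinite and its kernel is the range of $DS^j(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $a_i^j$, for $i\ne2$, put
\[
u(x)=v(a_i^j)+\nabla_{x_i}c(a^j)\cdot(x-a_i^j)-\tfrac\Lambda2|x-a_i^j|^2 .
\]
By (S1), this is unambiguous for $i=1$. Consider $c(x)-\sum_{i\ne2}u(x_i)$ as a function of $(x_i)_{i\ne2}$, with parameter $y=x_2$. At $a^j$ its gradient vanishes and its Hessian is $\Lambda I+O(1)$. For large $\Lambda$ it is therefore uniformly convex near $a^j$, and for $y$ near $a_2^j$ it has a critical point $(x_i(y))_{i\ne2}$ depending smoothly on $y$. Define $u(y)$ as the critical value. Then $u(a_2^j)=v(a_2^j)$, and near $a^j$ we have $G\ge0$, with equality exactly at these critical points.

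Implicit differentiation gives
\[
Dx_i(a_2^j)=-\Lambda^{-1}\bigl(C_{i2}(a^j)+O(\Lambda^{-1})\bigr),
\]
which is invertible for large $\Lambda$. We may thus parametrize the zero set by $x_1$, and this defines $S^j$. On the zero set, $D^2G$ is positive semidefinite, annihilates the tangent space, and is positive definite on $\{\xi_2=0\}$. This proves (ii).

Finally, consider a product of $N$ factors, each being $K$ or one of the balls. Unless it is $K^N$ or a permutation of some $W^j$, (S2) and compactness give $G>0$ on it once the balls are small. This proves (i).
\end{proof}

Choose an open ball $B\ni a$ such that $S^j(\overline B)$ lies in the interior of $W^j$ for all $j$. Choose a smooth probability density $f$ with $\{f>0\}=B$. For $\theta\in(0,1]$, with $\theta=1$ if the background is empty, define
\begin{equation}\label{eq:mu}
\pi=\frac1m\sum_{j=1}^mS^j_\sharp(f\d x),\qquad
\sigma=\frac1N\sum_{i=1}^N\pi^{(i)},\qquad
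\mu=(1-\theta)\nu+\theta\sigma .
\end{equation}
The measure $\sigma$ has a $C_c^\infty$ density, and $\mu$ is admissible.

\subsection{Minimizers for the reference marginal}
Let $W$ be the union of all coordinate permutations of the boxes $W^j$. These permuted boxes are pairwise disjoint, so the map $F\colon W\to\bigcup_jW^j$ that restores the order of the coordinates is continuous.

\begin{lemma}\label{lem:ref}
Every minimizer $\gamma$ for $\mu$ is concentrated on $K^N\cup W$ and satisfies $F_\sharp(\gamma|_W)=\theta\pi$ and $\gamma(\partial W)=0$. If $\theta=1$, the only symmetric minimizer is $\Sym\pi$.
\end{lemma}

\begin{proof}
The plan $(1-\theta)\beta+\theta\Sym\pi\in\Gamma_N(\mu)$ is concentrated on $\{G=0\}$. Since $G\ge0$, so is every minimizer $\gamma$. Thus $F_\sharp(\gamma|_W)$ is concentrated on the images of the maps $S^j$, and its second marginal is $N\mu|_{V_2}=\theta\pi^{(2)}$. On these images, within the boxes $W^j$, the second coordinate determines the point. Hence $F_\sharp(\gamma|_W)=\theta\pi$. The other claims follow, because $\spt\pi$ is interior to $W$ and $\Sym\circ F_\sharp=\Sym$.
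\end{proof}

\subsection{Minimizers for nearby marginals}

\begin{theorem}\label{thm:stable}
Let $\mu$ be given by \eqref{eq:mu}, with $m>Nk$. There are a weakly open set $\mathcal O\ni\mu$ and $\varepsilon>0$ such that every $\mu'\in\mathcal O$ with $\|(\mu'-\mu)|_V\|<\varepsilon$ belongs to $\U_k$. In particular, $\mu\in\U_k$.
\end{theorem}

\begin{proof}
The conditions on $\mu'$ are open in total variation, and minimizers exist near $\mu$ by Lemma \ref{lem:weak}. So if the theorem fails, there are $\mu_n\to\mu$ weakly, with $\|(\mu_n-\mu)|_V\|\to0$, and minimizers $\gamma_n$ for $\mu_n$, each concentrated on $k$ graphs. Passing to a subsequence, $\gamma_n$ converges weakly to a minimizer $\gamma$ for $\mu$.

\smallskip
\emph{Step 1: reduction to dominated marginals.}
Choose Borel functions $h_n\colon V\to[0,1]$ with $h_n\mu_n=\mu_n\wedge\mu$ on $V$, and put
\[
\gamma_n'=\Bigl(\prod_{i=1}^Nh_n(x_i)\Bigr)\gamma_n|_W,\qquad \pi_n=F_\sharp\gamma_n' .
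\]
The mass of $\gamma_n|_W-\gamma_n'$ is at most $N\|(\mu_n-\mu)|_V\|$, and each marginal of $\gamma_n'$ is at most $\theta\sigma$. Together with Lemma \ref{lem:ref}, this gives
\begin{equation}\label{eq:step1}
\pi_n\to\theta\pi\ \text{weakly},\qquad
\pi_n^{(i)}\le\theta\pi^{(i)},\qquad
\gamma_n'(\{x_1\in V_1\})\to\mu(V_1)=\frac\theta N .
\end{equation}
Moreover $\Sym\pi_n=\Sym\gamma_n'\le\Sym\gamma_n$, and the last measure is a minimizer. By (F1), $\pi_n$ is optimal for its own marginals, since a better competitor would remain better after symmetrization.

The cost is smooth near $V_1\times\dots\times V_N$. Let $\varphi_n^i$ be potentials for $\pi_n$ on this product, as in (F2). They are equi-Lipschitz and, after adding constants with sum zero, uniformly bounded. There is $M$, independent of $n$, such that $\frac M2|x|^2-\varphi_n^i(x)$ is convex on each ball of $V_i$. Along a subsequence, $\varphi_n^i\to\varphi^i$ uniformly. The function $c(x)-\sum_i\varphi^i(x_i)$ is nonnegative and vanishes on $\spt\pi$, and the same holds for $G$. Comparing first-order conditions gives
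\[
\nabla\varphi^i=\nabla u\quad\text{almost everywhere in }\Omega_i:=\bigcup_jS_i^j(B).
\]

\smallskip
\emph{Step 2: strong convergence of the Hessians.}
Let $H_n^i$ be the pointwise Hessian of $\varphi_n^i$, and let $g_i$ be the density of $\theta\pi^{(i)}$. The function $g_i$ is continuous and vanishes outside $\Omega_i$, and $\overline\Omega_i$ is interior to $V_i$. By (F4),
\[
0\le(MI-H_n^i)\d x\le MI\d x-D^2\varphi_n^i .
\]
In the interior of $V_i$, the measures on the right converge weakly-$*$ to $MI\d x-D^2\varphi^i$, which equals $(MI-D^2u)\d x$ in $\Omega_i$. Since $\pi_n^{(i)}\le g_i\d x$, every continuous positive semidefinite matrix field $\Theta$ on $\overline\Omega_i$ satisfies
\begin{equation}\label{eq:usc}
\limsup_n\int\tr\bigl(\Theta(MI-H_n^i)\bigr)\d\pi_n^{(i)}
\le\int\tr\bigl(\Theta(MI-D^2u)\bigr)g_i\d x .
\end{equation}

Put
\[
Q_n(p)=D^2c(p)-\diag\bigl(H_n^1(p_1),\dots,H_n^N(p_N)\bigr),\qquad Q(p)=D^2G(p).
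\]
The marginals of $\pi_n$ are absolutely continuous, and $\pi_n$-almost every $p$ is an interior minimum point of $G_n(x):=c(x)-\sum_i\varphi_n^i(x_i)$. Hence $Q_n$ is defined and positive semidefinite $\pi_n$-almost everywhere.

Define continuous invertible matrix fields $X_i$ on $\overline\Omega_i$ by $X_i(S_i^j(x))=DS_i^j(x)$. For $i=1$ this gives $X_1=I$ for every $j$. Let $X(p)$ be the $Nd\times d$ matrix with blocks $X_i(p_i)$. By Lemma \ref{lem:sheets}(ii), $QX=0$ on $\spt\pi$. We have
\[
\tr(X^TQ_nX)=\tr\bigl(X^T(D^2c-MI)X\bigr)+\sum_i\tr\bigl(X_iX_i^T(MI-H_n^i)\bigr).
\]
The first term is continuous, and the $i$-th term of the sum depends only on $p_i$. Thus \eqref{eq:step1} and \eqref{eq:usc} give
\[
\limsup_n\int\tr(X^TQ_nX)\d\pi_n\le\theta\int\tr(X^TQX)\d\pi=0 .
\]
Also $\int\tr Q_n\d\pi_n$ is bounded, by \eqref{eq:usc} with $\Theta=I$. Since $|Q_nX|^2\le\tr(Q_n)\tr(X^TQ_nX)$ in the Frobenius norm, the Cauchy--Schwarz inequality yields $\int|Q_nX|\d\pi_n\to0$. By continuity, $\int|QX|\d\pi_n\to0$ as well. The $i$-th block of $(Q_n-Q)X$ is $(D^2u-H_n^i)X_i$, and $X_i^{-1}$ is bounded. Therefore
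\begin{equation}\label{eq:strong}
\int|Q_n-Q|\d\pi_n\to0 .
\end{equation}

\smallskip
\emph{Step 3: the mass of one graph.}
We claim that
\begin{equation}\label{eq:graph}
\limsup_n\ \sup\{\pi_n(\mathcal G):\mathcal G\text{ a graph}\}\le\frac\theta m .
\end{equation}
Fix a small $\delta>0$. For $p\in W^j$, write $\hat p=S^j(p_1)$. By \eqref{eq:step1} and \eqref{eq:strong}, there are Borel sets $\Sigma_n\subset\bigl(\bigcup_jW^j\bigr)\cap\prod_i\Omega_i$ with $\pi_n(\Sigma_n^c)\to0$, such that at each $p\in\Sigma_n$ the function $G_n$ vanishes and has a second-order expansion with Hessian $Q_n(p)$, and
\[
|p-\hat p|\le\delta,\qquad |Q_n(p)-Q(\hat p)|\le\delta .
\]
By Lemma \ref{lem:sheets}(ii) and compactness, there is $\lambda>0$ such that
\[
\xi\cdot Q(S^j(x))\xi\ge\lambda\,|\xi-DS^j(x)\xi_1|^2\qquad(x\in\overline B,\ \xi\in\R^{dN}).
\]
Let $p\in\Sigma_n\cap W^j$, $p'\in\Sigma_n$ and $\xi=p'-p$. Then $0=G_n(p')=\frac12\xi\cdot Q_n(p)\xi+o(|\xi|^2)$ as $p'\to p$. For $p'$ close enough to $p$, this gives $\xi\cdot Q(\hat p)\xi\le2\delta|\xi|^2$. As $\delta$ is small, it follows that
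\begin{equation}\label{eq:cone}
|\xi-DS^j(p_1)\xi_1|\le C\sqrt\delta\,|\xi_1|,
\end{equation}
with $C$ independent of $n$ and $\delta$.

For each integer $l$, the points $p\in\Sigma_n$ for which \eqref{eq:cone} holds whenever $p'\in\Sigma_n$ and $|p'-p|<1/l$ form a relatively closed subset of $\Sigma_n$. These subsets cover $\Sigma_n$. Given a graph $\mathcal G$, we can therefore partition $\Sigma_n\cap\mathcal G$ into countably many Borel pieces, each lying in one $W^j$, such that \eqref{eq:cone} holds for all pairs of points in a piece.

Each piece is the graph of a Lipschitz map over a Borel set $E\subset B$. The sets $E$ are pairwise disjoint, because all pieces lie in $\mathcal G$. Let $Y\colon E\to\R^d$ give the second coordinate of a piece, and extend it to a Lipschitz map on $\R^d$. Then $|Y-S^j_2|\le\delta$ on $E$, and by \eqref{eq:cone}, $|DY-DS_2^j|\le C\sqrt\delta$ almost everywhere on $E$. Since
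\[
g_2(S_2^j(x))\,|\det DS_2^j(x)|=\frac\theta mf(x),
\]
the area formula shows that the $\pi_n$-measure of the piece is at most
\[
\int_{Y(E)}g_2\d y\le\int_Eg_2(Y)\,|\det DY|\d x\le\int_E\Bigl(\frac\theta mf+\omega(\delta)\Bigr)\d x .
\]
Here $\omega(\delta)\to0$ as $\delta\to0$, and $\omega$ depends only on $g_2$, the maps $S^j$ and $C$. Summing over the pieces gives $\pi_n(\mathcal G)\le\theta/m+\omega(\delta)|B|+\pi_n(\Sigma_n^c)$. This proves \eqref{eq:graph}.

\smallskip
\emph{Step 4: conclusion.}
On $W\cap\{x_1\in V_1\}$, the map $F$ does not move the first coordinate. Hence $F_\sharp(\gamma_n'|_{\{x_1\in V_1\}})$ is concentrated on $k$ graphs. This measure is dominated by $\pi_n$, so \eqref{eq:step1} and \eqref{eq:graph} give $\theta/N\le k\theta/m$. This contradicts $m>Nk$.
\end{proof}

\section{How common is non-existence?}\label{sec:generic}

\subsection{The repulsive harmonic cost}

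\begin{lemma}\label{lem:harm}
For the harmonic cost, there is an $m$-sunflower over every background, for every $m$.
\end{lemma}

\begin{proof}
Choose rationally independent real numbers $b$ and $b_i^j$, for $1\le j\le m$ and $3\le i\le N$. Put $b_1^j=b$ and $b_2^j=-b-\sum_{i\ge3}b_i^j$. These give $1+m(N-1)$ distinct nonzero numbers. Suppose that
\[
n_0b+\sum_j\sum_{i\ge2}n_i^jb_i^j=0
\]
with nonnegative integer coefficients. Then $n_i^j=n_2^j$ for all $i\ge3$, and $n_0=\sum_jn_2^j$. So the only vanishing sums with between $1$ and $N$ terms are the sums $\sum_ib_i^j$.

Let $e$ be a unit vector, put $a_i^j=Rb_i^je$, and set $v=0$ on $A$. Both $c$ and its gradient vanish at the petals. At the points of $A^N$ that are not permutations of petals, $c>0=v^\oplus$. Finally, consider a configuration with between $1$ and $N-1$ coordinates in $A$ and the others in $K$. Its cost tends to infinity with $R$, uniformly, whereas $v^\oplus$ stays bounded. Thus (S1) and (S2) hold for large $R$.
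\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:harm}]
Let $\nu$ be a compactly supported probability measure. By Lemma \ref{lem:harm} and Theorem \ref{thm:stable}, there is a $C_c^\infty$ density $\sigma$ such that $(1-\theta)\nu+\theta\sigma\in\U_k$ for all $\theta\in(0,1]$. Letting $\theta\to0$ proves (i).

The probability densities in the Schwartz space, and those in $L^1((1+|x|^2)\d x)$, form completely metrizable spaces. In both, the compactly supported densities are dense, and the topology is at least as fine as that of total variation. The same argument shows that $\U_k$ is open and dense in each of them. In the Schwartz space, strict positivity on a given closed ball is also an open and dense condition. Baire's theorem gives (ii).

For (iii), use the empty background and Lemma \ref{lem:ref}.
\end{proof}

\subsection{Sunflowers for the Riesz costs}
From now on $c=c_s$ and $d\ge2$. Call a configuration $p$ of distinct points \emph{regular} if, at $p$,
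\[
R_i:=C_{i2}-C_{i3}C_{13}^{-1}C_{12}\ne0\qquad\text{for all }4\le i\le N .
\]
For $N=3$ there is no condition. The set of configurations of distinct points is connected, and $R_i$ is real analytic on it and unbounded as $p_i\to p_2$. So the regular configurations form an open set of full measure.

\begin{lemma}\label{lem:split}
If a regular configuration $p$ is a $1$-sunflower over $(K,v)$, then for every $m$ there is an $m$-sunflower over $(K,v)$ whose petals are arbitrarily close to $p$.
\end{lemma}

\begin{proof}
All matrices are evaluated at $p$. The matrix $P=C_{23}C_{13}^{-1}C_{12}$ has a positive eigenvalue. For $d=2$ this follows from $\det P<0$. For $d\ge3$, by \eqref{eq:mixed}, any nonzero vector orthogonal to $p_2-p_1$ and $p_3-p_1$ is a corresponding eigenvector. We can thus choose $\xi_2$ with $\xi_2\cdot P\xi_2>0$ and with $\zeta_i:=-R_i\xi_2\ne0$ for all $i\ge4$. For small $\eta>0$, put
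\[
\xi_i=\eta\zeta_i\quad(i\ge4),\qquad
\xi_3=-C_{13}^{-1}\sum_{i\ne1,3}C_{1i}\xi_i,\qquad
\kappa_{il}=\xi_i\cdot C_{il}\xi_l ,
\]
and consider the quadratic form
\[
\Phi(t_2,\dots,t_N)=-\sum_{2\le i<l\le N}\kappa_{il}(t_i-t_l)^2 .
\]
Substitute $t_2=0$, $t_3=b_3$, and $t_i=b_i/\sqrt\eta$ for $i\ge4$. As $\eta\to0$, the resulting form in $b$ converges to
\[
(\xi_2\cdot P\xi_2)\,b_3^2+\sum_{i\ge4}|\zeta_i|^2b_i^2,
\]
which is positive definite. We fix $\eta$ so small that $\xi_3\ne0$ and that $\Phi(t)>0$ unless all $t_i$ are equal.

Put $q_1(t)=p_1$, and $q_i(t)=p_i+t\xi_i$ for $i\ne1,3$. By the implicit function theorem, there is a smooth curve $q_3(t)$ through $p_3$ such that $\nabla_{x_1}c(q(t))$ is constant. It satisfies $q_3'(0)=\xi_3$. For small $t$ the curves $q_i$, $i\ge2$, are injective, and we define
\[
v(q_i(t))=v(p_i)+\int_0^t\nabla_{x_i}c(q(\tau))\cdot q_i'(\tau)\d\tau .
\]
The function
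\[
\Psi(t_2,\dots,t_N)=(c-v^\oplus)\bigl(p_1,q_2(t_2),\dots,q_N(t_N)\bigr)
\]
and its gradient vanish on the diagonal $t_2=\dots=t_N$. Its Hessian at $0$ therefore has zero row sums. The off-diagonal entries are the $\kappa_{il}$, so this Hessian is the form $\Phi$. Near $0$, it follows that $\Psi$ is strictly convex in $(t_3,\dots,t_N)$, and hence positive off the diagonal.

Take $a^j=q(\tau_j)$ for distinct small numbers $\tau_1,\dots,\tau_m$. Condition (S1) holds by construction. To check (S2), take $x\in(K\cup A)^N\setminus K^N$ and replace each coordinate $a_i^j$ by $p_i$. If the result is a permutation of $p$, the required statement follows from the properties of $\Psi$. Otherwise, the result lies in a fixed compact set on which $c>v^\oplus$, by (S2) for $p$. This strict inequality persists at $x$ when the $\tau_j$ are small.
\end{proof}

Lemma \ref{lem:split} applies after a small part of a background has been removed. Let $(K_0,v,\nu_0)$ be a background with symmetric plan $\beta_0$ and contact set $\Sigma$. For $z\in K_0$, let $Z_z$ be the compact set of all $z'$ such that $(z,z',x_3,\dots,x_N)\in\Sigma$ for some $x_3,\dots,x_N$. For $p\in\Sigma$, put $Z(p)=\bigcup_iZ_{p_i}$. This set contains all the $p_i$.

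\begin{lemma}\label{lem:remove}
Let $p\in\Sigma$, and let $O\supset Z(p)$ be open with $\nu_0(O)\le\varepsilon<1/N$. Put $K=K_0\setminus O$, and let $\nu$ be the marginal of the normalized restriction of $\beta_0$ to $K^N$. Then $\nu\le\nu_0/(1-N\varepsilon)$ and $\|\nu-\nu_0\|\le2N\varepsilon$. If $\nu$ is admissible, then $(K,v,\nu)$ is a background and $p$ is a $1$-sunflower over it.
\end{lemma}

\begin{proof}
The estimates follow from $\beta_0(K^N)\ge1-N\varepsilon$. A configuration of $\Sigma$ containing some $p_i$ has distinct coordinates, all in $Z(p)$. If it lies in $(K\cup\{p_1,\dots,p_N\})^N$, it must therefore be a permutation of $p$.
\end{proof}

\subsection{Any number of marginals}

\begin{proof}[Proof of Theorem \ref{thm:riesz}(i)]
Take a set $K_0$ of $n$ points, with $n$ large, such that every ordered $N$-tuple of distinct points of $K_0$ is regular, and the numbers $|z-z'|^{-s}$, over the unordered pairs in $K_0$, are rationally independent. Almost every choice has these properties. Indeed, a nontrivial linear combination of the pair terms is real analytic and unbounded, so its zero set is null. Hence the uniform measures $\nu_0$ on such sets are weakly dense in $\PP$. Complete $\nu_0$ to a background $(K_0,v,\nu_0)$.

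Regard the contact configurations as $N$-element subsets $J\subset K_0$. Let $e_J$ be the indicator vector of the points of $J$, and $e_J'$ the indicator vector of its pairs. If $\sum_J\lambda_Je_J=0$ with rational $\lambda_J$, then
\[
\sum_J\lambda_Jc(J)=\sum_J\lambda_J\sum_{z\in J}v(z)=0 .
\]
By rational independence, $\sum_J\lambda_Je_J'=0$. The vectors $e_J'$ therefore span a space of dimension at most $n$. Choosing a basis among them, we see that at most $n\binom N2$ pairs occur in contact configurations. Consequently
\[
\int\sum_{i=1}^N\#Z_{x_i}\d\beta_0=\frac Nn\sum_{z\in K_0}\#Z_z\le N^2(N-1),
\]
and some contact configuration $p$ has $\#Z(p)\le N^3$.

Apply Lemma \ref{lem:remove} with $\varepsilon=N^3/n$. The resulting $\nu$ has atoms of mass at most $1/(n-N^4)$, so it is admissible for large $n$, and it is close to $\nu_0$. Lemma \ref{lem:split} gives an $m$-sunflower over it, with $m>Nk$. Let $\mu=(1-\theta)\nu+\theta\sigma$ as in \eqref{eq:mu}, with $\theta$ small. Replace $\nu$ by a mollification at a small scale. This makes the density of $\mu$ smooth and compactly supported, changes $\mu$ arbitrarily little in the weak topology, and leaves $\mu|_V$ unchanged. By Theorem \ref{thm:stable}, the new measure is in $\U_k$.
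\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}(ii)]
A regular configuration $p$, with $v(p_i)=c(p)/N$, is a $1$-sunflower over the empty background. Lemma \ref{lem:split} and Theorem \ref{thm:stable} give a $C_c^\infty$ density $\mu_1\in\U_1$ of the form \eqref{eq:mu}. We perform this construction, and all later ones, so close to $p$ that all boxes $W^j$ lie in a fixed bounded open set of regular configurations.

Suppose that $\mu_k\in\U_k$ has the form \eqref{eq:mu}. With $K'=K\cup\spt\sigma$, the triple $(K',u,\mu_k)$ is a background. Choose $x\in V_1\setminus\overline B$ with $p'=S^1(x)\in W^1$. The maps $S_i^j$ are injective, so the coordinates of $p'$ lie outside $K'$. By Lemma \ref{lem:sheets}(i), a zero of $G$ containing one of them is a permutation of some $S^j(x)\in W^j$. For $j\ne1$, the point $S_2^j(x)$ is neither in $K'$ nor a coordinate of $p'$. Thus $p'$ is a regular $1$-sunflower over $(K',u)$. We obtain a $C_c^\infty$ density $\sigma'$ such that
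\[
\mu_{k+1}=(1-\theta)\mu_k+\theta\sigma'\in\U_{k+1}\qquad\text{for all }\theta\in(0,1].
\]
For $l\le k$, let $\varepsilon_l$ be the radius of a total variation ball about $\mu_l$ contained in $\U_l$. Choose $\theta$ so that $\mu_{k+1}-\mu_k$ has $C^k$ norm at most $2^{-k}$ and total variation at most $2^{-k-1}\min_{l\le k}\varepsilon_l$. The limit of the $\mu_k$ is a $C_c^\infty$ density that belongs to every $\U_l$.
\end{proof}

\subsection{The three-marginal case}
For $N=3$ we can apply Lemma \ref{lem:remove} without first discretizing the marginal. The following lemma is an instance of Pass's bound on the dimension of optimal plans \cite{PassLocal}; we include the argument.

\begin{lemma}\label{lem:null}
Let $N=3$, and let $\Sigma$ be the contact set of a background. Then $Z_z$ is Lebesgue null for almost every $z$.
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$ and evaluate the matrices $C_{il}$ at $p$. Let $q,q'\in\Sigma$ and $\xi=q'-q$. Exchanging the $i$-th coordinates of $q$ and $q'$ preserves the sum of the potentials, so it cannot decrease the total cost. Hence $\sum_{l\ne i}\xi_i\cdot C_{il}\xi_l\le o(|\xi|^2)$ as $q,q'\to p$. Summing over $i$ gives $b(\xi)\le o(|\xi|^2)$, where
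\begin{align*}
b(\xi)&=\xi_1\cdot C_{12}\xi_2+\xi_1\cdot C_{13}\xi_3+\xi_2\cdot C_{23}\xi_3\\
&=(\xi_1+C_{12}^{-1}C_{23}\xi_3)\cdot C_{12}(\xi_2+C_{12}^{-1}C_{13}\xi_3)-\xi_3\cdot C_{23}C_{12}^{-1}C_{13}\xi_3 .
\end{align*}
In the last line, the first term has signature $(d,d)$ in the two bracketed variables. The matrix in the second term has negative determinant, hence a negative real eigenvalue. So $b$ is positive definite on a subspace $E$ of dimension $d+1$.

For $q,q'$ near $p$, the length $|\xi|$ is therefore bounded by a constant times the length of the projection of $\xi$ onto $E^\perp$. Thus $\Sigma$ is locally a Lipschitz image of a subset of $\R^{2d-1}$. Its projection onto the first two coordinates is null in $\R^{2d}$, and Fubini's theorem gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:riesz}(iii)]
Let $\nu_0$ be absolutely continuous with compact support, and complete it to a background. By Lemma \ref{lem:null}, the compact set $Z(p)$ is Lebesgue null for $\beta_0$-almost every $p$. Fix such a contact configuration $p$. Lemma \ref{lem:remove} applies with arbitrarily small $\varepsilon$, and gives an absolutely continuous $\nu$ arbitrarily close to $\nu_0$ in $L^1$. By Lemma \ref{lem:split} and Theorem \ref{thm:stable}, there is a smooth density $\sigma$ such that $(1-\theta)\nu+\theta\sigma\in\U_k$ for all $\theta\in(0,1]$. Hence the densities in $\U_k$ form an open and dense subset of the probability densities in $L^1(\R^d)$. Baire's theorem completes the proof.
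\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre}
{\sc Y.~Brenier}, {\em Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math., 44 (1991), pp.~375--417.

\bibitem{BF}
{\sc C.~Brizzi and G.~Friesecke}, {\em The dimension of optimal plans in multi-marginal optimal transport}, arXiv:2611.29080 (2026).

\bibitem{BCD}
{\sc G.~Buttazzo, T.~Champion, and L.~De~Pascale}, {\em Continuity and estimates for multimarginal optimal transportation problems with singular costs}, Appl. Math. Optim., 78 (2018), pp.~185--200.

\bibitem{CDD}
{\sc M.~Colombo, L.~De~Pascale, and S.~Di~Marino}, {\em Multimarginal optimal transport maps for one-dimensional repulsive costs}, Canad. J. Math., 67 (2015), pp.~350--368.

\bibitem{CFK}
{\sc C.~Cotar, G.~Friesecke, and C.~Kl\"uppelberg}, {\em Density functional theory and optimal transportation with Coulomb cost}, Comm. Pure Appl. Math., 66 (2013), pp.~548--599.

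\bibitem{DGN}
{\sc S.~Di~Marino, A.~Gerolin, and L.~Nenna}, {\em Optimal transportation theory with repulsive costs}, in Topological Optimization and Optimal Transport, De Gruyter, 2017; arXiv:1506.04565.

\bibitem{EG}
{\sc L.~C. Evans and R.~F. Gariepy}, {\em Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Fri}
{\sc G.~Friesecke}, {\em A simple counterexample to the Monge ansatz in multimarginal optimal transport, convex geometry of the set of Kantorovich plans, and the Frenkel--Kontorova model}, SIAM J. Math. Anal., 51 (2019); arXiv:1808.04318.

\bibitem{GS}
{\sc W.~Gangbo and A.~\'Swi\c{e}ch}, {\em Optimal maps for the multidimensional Monge--Kantorovich problem}, Comm. Pure Appl. Math., 51 (1998), pp.~23--45.

\bibitem{GKR}
{\sc A.~Gerolin, A.~Kausamo, and T.~Rajala}, {\em Non-existence of optimal transport maps for the multi-marginal repulsive harmonic cost}, SIAM J. Math. Anal., 51 (2019); arXiv:1805.00417.

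\bibitem{Kel}
{\sc H.~G. Kellerer}, {\em Duality theorems for marginal problems}, Z. Wahrsch. Verw. Gebiete, 67 (1984), pp.~399--432.

\bibitem{MP}
{\sc A.~Moameni and B.~Pass}, {\em Solutions to multi-marginal optimal transport problems concentrated on several graphs}, ESAIM Control Optim. Calc. Var., 23 (2017), pp.~551--567.

\bibitem{OAI}
{\sc OpenAI}, {\em A counterexample to the Monge ansatz for the three-marginal Coulomb cost}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PassLocal}
{\sc B.~Pass}, {\em On the local structure of optimal measures in the multi-marginal optimal transportation problem}, Calc. Var. Partial Differential Equations, 43 (2012), pp.~529--536.

\bibitem{PassSurvey}
{\sc B.~Pass}, {\em Multi-marginal optimal transport: theory and applications}, ESAIM Math. Model. Numer. Anal., 49 (2015), pp.~1771--1790.

\bibitem{SGS}
{\sc M.~Seidl, P.~Gori-Giorgi, and A.~Savin}, {\em Strictly correlated electrons in density-functional theory: A general formulation with applications to spherical densities}, Phys. Rev. A, 75 (2007), 042511.

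\bibitem{Vil}
{\sc C.~Villani}, {\em Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}

\end{document}
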